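# Inner-Approximating Reachable Sets of Polynomial Differential Games by a Single Semi-definite Program

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a convex method for inner-approximating the backward reachable set of a state-constrained polynomial system that has both a control and an adversarial time-varying uncertainty. This set is the winning set of a differential game. Its Hamilton-Jacobi-Isaacs equation is nonconvex, and the usual sum-of-squares formulations are bilinear. We show that the set is nevertheless characterized exactly by a system of linear differential inequalities. These inequalities lead to a single semi-definite program, every feasible point of which yields an inner-approximation and a winning feedback law. Near-optimal solutions converge to the reachable set in measure, without Isaacs' condition or any regularity assumption on the boundary. Degree $O(\varepsilon^{-3}\log(1/\varepsilon))$ suffices to certify all states that win with margin $\varepsilon$. For control-affine systems with polytopic inputs, degree $O(\varepsilon^{-2}\log(1/\varepsilon))$ suffices. Two examples show that both bounds are sharp for this program, including the logarithms. The method also gives inner-approximations of maximal robust controlled invariant sets over the infinite time horizon.

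**Index Terms:** Reachability Analysis; Differential Games; Controller Synthesis; Convex Computations

## I. Introduction

A basic question about a safety-critical system is from which states a controller can meet a specification, whatever the environment does. When the specification is to reach a target while respecting state constraints, these states form the backward reachable set of a differential game [2]–[4]. An approximation of this set gives a guarantee only if it lies inside the set, and it should come with a controller that realizes the guarantee.

Xue, Fränzle and Zhan [1] treated polynomial systems with an uncertainty but no control. They showed that a single semi-definite program gives an inner-approximation, and that its solutions can converge in measure. Their program is convex because an inequality required for *all* uncertainties is linear in the unknown function. A control adds an *existential* quantifier, and the super-solutions of the resulting equation no longer form a convex set. Treating the controller as a second unknown makes the problem bilinear.

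In this paper we remove this obstacle. We attach one polynomial to each of finitely many control values and couple the polynomials linearly, with fixed coefficients. The pointwise minimum that accounts for the controller's choice is taken only after the optimization. We prove the following.

1. Every feasible point of the resulting semi-definite program gives an inner-approximation and an explicit sample-and-hold feedback (Theorem 1 and Corollary 1).
2. The linear coupling loses nothing in the limit. All states that win with margin $\varepsilon$ are certified by a program of size polynomial in $1/\varepsilon$, and near-optimal solutions converge in measure (Theorems 3 and 4). This is our main result.
3. Both of our degree bounds are attained, up to constant factors (Theorem 6).
4. One program of the same form certifies safety for all time, and it can capture every state that is safe with a prescribed robustness margin (Theorem 5).

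To our knowledge, this is the first convergent hierarchy of semi-definite inner-approximations for reachable sets of polynomial differential games.

### Related Work

Hamilton-Jacobi methods [2]–[4] handle competing inputs and are usually implemented on grids. Convergent semi-definite hierarchies are known when there is at most one player. They give outer approximations for controlled systems [5], [6], inner-approximations for systems without control [1], [7], and approximations of optimal control value functions [8]. For the infinite time horizon without control, [9] gives a convex program, although [1] notes that the existence of polynomial solutions is not guaranteed there.

With a control, inner-approximations are commonly computed by alternating between the certificate and the controller [10]–[12]. The underlying programs are nonconvex, and convergence to the whole reachable set is not guaranteed. Density functions [13] make controller synthesis convex, with conclusions for almost all initial states of a system without an adversary.

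The closest idea to ours is in [14]–[16]. There the control of a system without an adversary is replaced by a random input, so that reachability becomes reachability with positive probability. In discrete time this gives convex programs [15] and necessary and sufficient Lyapunov-like conditions [16]. Our inequalities have a similar interpretation: the control is resampled at the rings of a Poisson clock, a device also used in stochastic control [18]. Their form and the associated minimum rule are those of the Lyapunov-Metzler inequalities for switched systems [17], in which the coupling matrix is normally a further unknown. Thus our soundness argument is of a known kind. What is new is that one fixed coupling is complete against an adversary in continuous time, and that the exact order of the required degree can be determined.

The proofs use the extremal shift of Krasovskii and Subbotin [19], sum-up rounding [20], and squared polynomial kernels in the spirit of [21], [22]. The volume objective is adapted from [5], [7].

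Section II states the problem, and Section III introduces the linear inequalities. Section IV presents the semi-definite program and its convergence. Section V proves sharpness on two examples, and Section VI concludes.

## II. Preliminaries

### A. System Dynamics

We write $|\cdot|$ for the Euclidean norm, $\mu$ for Lebesgue measure and $a_+=\max\{a,0\}$. The mean of a tuple $\psi=(\psi_1,\dots,\psi_M)$ is $\bar\psi=\frac1M\sum_i\psi_i$. For polynomials $p_1,\dots,p_r$, the truncated quadratic module $Q_k(p_1,\dots,p_r)$ consists of all sums $\sigma_0+\sum_j\sigma_jp_j$ in which each $\sigma_j$ is a sum of squares and each term has degree at most $k$.

Consider
$$\dot x(t)=f(x(t),u(t),d(t)),\qquad t\in[0,T],\tag{1}$$
where $x\in\mathbb R^n$ and $f$ is polynomial. The control $u$ and the uncertainty $d$ are measurable. They take values in nonempty compact sets $\mathcal U$ and $\mathcal D=\{d\mid h_j(d)\ge0\text{ for all }j\}$, where $h=(h_j)$ is a finite list of polynomials. Put
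$$q_B=R-|x|^2,\qquad q_T=t(T-t),\qquad B=\{x\mid q_B\ge0\},$$
with $R,T>0$. The state constraint is $g(x,t)\le0$ and the target is $l(x)\le0$. Here $g=\max_ag_a$ and $l=\max_bl_b$ are maxima of finitely many polynomials. The following assumption, which is also made in [1], is in force throughout.

**Assumption 1.** We have $g>0$ on $\partial B\times[0,T]$, and $R_{\mathcal D}-|d|^2\in Q_k(h)$ for some $R_{\mathcal D}$ and $k$.

A trajectory that reaches $\partial B$ violates the constraint, so the data outside $B$ are immaterial. Whenever we discuss trajectories, we compose $f,g,l$ with the nearest-point projection of $x$ onto $B$. For $t\in[-1,T+1]$ these functions are then bounded by a constant $L\ge1$ and are $L$-Lipschitz.

A *strategy* $\beta$ maps controls to uncertainties non-anticipatively: if two controls agree a.e. up to some time, so do their images. As in [3], [4], the value function is
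$$V(x,t)=\sup_\beta\inf_u\ \max\Big\{l(x(T)),\ \max_{s\in[t,T]}g(x(s),s)\Big\},\tag{2}$$
where $x(\cdot)$ starts from $x$ at time $t$ and is driven by $(u,\beta[u])$. The uncertainty may thus react to the current control value. By Gronwall's inequality, $V$ is Lipschitz in $x$.

**Definition 1.** The backward reachable set, and its part with margin $\varepsilon>0$, are
$$\mathcal R_0=\{x\in B\mid V(x,0)<0\},\qquad \mathcal R^\varepsilon=\{x\in B\mid V(x,0)\le-\varepsilon\}.$$

Every compact subset of $\mathcal R_0$ lies in some $\mathcal R^\varepsilon$. When $\mathcal U$ is a single point, $\mathcal R_0$ is the strict sub-level set to which the approximations of [1] converge.

Our method uses a finite set $\mathcal U'=\{u_1,\dots,u_M\}\subseteq\mathcal U$. Soundness holds for any such set. For convergence we distinguish two cases.

- **General case.** The set $\mathcal U'$ is a $\delta$-net for a small $\delta$, meaning that every point of $\mathcal U$ is within distance $\delta$ of $\mathcal U'$.
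- **Affine case.** We have $f=f_0(x,d)+G(x)u$, and $\mathcal U$ is the convex hull of a fixed set $\mathcal U'$.

The letters $C,c$ denote positive constants that may change from line to line. They depend only on the problem data. These data include $\mathcal U'$ in the affine case but not in the general case.

We need only one half of the dynamic programming principle.

**Lemma 1.** Let $0\le t<t'\le T$, $\xi\in\mathbb R^n$ and $\gamma>0$, and let $\beta$ be a strategy on $[t,t']$. There is a control $v$ such that the trajectory from $(\xi,t)$ driven by $(v,\beta[v])$ satisfies $V(\xi(t'),t')\le V(\xi,t)+\gamma$.

*Proof.* Suppose not. Continue $\beta$ after time $t'$ with a strategy that is $\gamma/2$-optimal for the state reached. The concatenation is a strategy, and it forces a cost of at least $V(\xi,t)+\gamma/2$ against every control. This contradicts (2). $\square$

## III. Linear Hamilton-Jacobi Type Inequalities

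In this section we introduce the linear inequalities and show that their solutions give winning controllers. We then construct Lipschitz functions that will be turned into polynomial solutions in Section IV.

For functions $\psi_1,\dots,\psi_M$ of $(x,t)$, define
$$\mathcal L_i\psi=\partial_t\psi_i+\nabla_x\psi_i\cdot f(x,u_i,d)+\bar\psi-\psi_i .$$
We require, for every $i$,
$$\begin{aligned}
&\mathcal L_i\psi\le0&&\text{on }B\times[0,T]\times\mathcal D,\\
&\psi_i\ge0&&\text{on }\{(x,t)\in B\times[0,T]\mid g(x,t)\ge0\},\\
&\psi_i(\cdot,T)\ge0&&\text{on }\{x\in B\mid l(x)\ge0\}.
\end{aligned}\tag{3}$$
The solutions of (3) form a convex cone. To each solution we associate
$$\Psi=\min_i\psi_i,\qquad \mathcal R_\psi=\{x\in B\mid\Psi(x,0)<0\}.$$
The *minimum rule with period $\Delta$* is the following feedback. At each time $t=0,\Delta,2\Delta,\dots$, choose an index $i$ minimizing $\psi_i(x(t),t)$, and apply $u_i$ until the next sampling time.

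**Theorem 1.** Let $\psi$ be a continuously differentiable solution of (3), and let $x_0\in\mathcal R_\psi$. There is $\gamma>0$ such that, for all sufficiently small $\Delta$ and all uncertainties, the minimum rule started at $x_0$ gives $g(x(t),t)\le-\gamma$ on $[0,T]$ and $l(x(T))\le-\gamma$. In particular, $\mathcal R_\psi\subseteq\mathcal R_0$.

*Proof.* Let $i$ be the index chosen at a sampling time. At that time $\psi_i-\bar\psi\le0$. During the following period, as long as the state is in $B$,
$$\frac{d}{dt}\psi_i(x(t),t)\le(\psi_i-\bar\psi)(x(t),t)\le C_\psi\Delta,$$
where $C_\psi$ depends only on $L$ and the Lipschitz constants of $\psi$ on $B\times[0,T]$. We have $\Psi\le\psi_i$, with equality at the sampling time. Hence, for every sampling time $t'$,
$$\Psi(x(t),t)\le\Psi(x(t'),t')+C_\psi\Delta(t-t')\tag{4}$$
for $t\ge t'$, as long as the state stays in $B$.

Put $\Psi_0=\Psi(x_0,0)<0$, and let $C_\psi\Delta T\le|\Psi_0|/2$. Then $\Psi\le\Psi_0/2$ along the trajectory. Since $\Psi\ge0$ on $\partial B\times[0,T]$, the trajectory never reaches $\partial B$.

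The set $\{\Psi\le\Psi_0/2\}\subseteq B\times[0,T]$ is compact. By (3), $g<0$ on this set and $l<0$ on its slice at $t=T$. This gives $\gamma$.

Against any strategy, the minimum rule defines a control one period at a time. Therefore $V(x_0,0)\le-\gamma$. $\square$

We turn to the converse. Fix a small $\delta>0$, and in the general case let $\mathcal U'$ be a $\delta$-net. Choose times
$$t_0=-\delta,\qquad t_1=\delta<t_2<\dots<t_{N-1}=T-\delta,\qquad t_N=T+\delta .$$
The steps between $t_1$ and $t_{N-1}$ have a common length $\Delta$. We take $\Delta\in[\delta^2/2,\delta^2]$ in the general case and $\Delta\in[\delta/2,\delta]$ in the affine case. Thus
$$N\le C\delta^{-2}\ \text{ (general case)},\qquad N\le C\delta^{-1}\ \text{ (affine case)}.\tag{5}$$
This grid is used only in the proofs.

Consider the perturbed modes
$$\dot x=f(x,u_i,d)+e,\qquad d(t)\in\mathcal D,\quad|e(t)|\le\delta.\tag{6}$$
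Set $W_N=l$. For $m=N-1,\dots,0$ and $-1\le t\le t_{m+1}$, define
$$\begin{aligned}
W_{m,i}(x,t)&=\sup_{d,e}\max\Big\{W_{m+1}(x(t_{m+1})),\ \max_{s\in[t,t_{m+1}]}g(x(s),s)\Big\},\\
W_m(x)&=\min_iW_{m,i}(x,t_m),
\end{aligned}\tag{7}$$
where $x(\cdot)$ solves (6) from $(x,t)$. These are the values of a game in which the controller may switch only at grid times.

**Lemma 2.** We have $W_{m,i}\ge g$ and $W_{m,i}(\cdot,t_{m+1})\ge W_{m+1}$. The function $W_{m,i}$ is nonincreasing along solutions of (6). It is Lipschitz in $(x,t)$ with a constant $L_1\ge1$ independent of $\delta,m,i$ and $\mathcal U'$.

**Lemma 3.** There is a constant $C_0$ such that
$$W_{0,i}(x,t)\le V(x_0,0)+C_0\delta$$
for every $i$, whenever $|x-x_0|\le\delta$ and $|t|\le\delta$.

Both lemmas are proved in the Appendix. The next step replaces the minimum in (7) by the mean in $\mathcal L_i$. A mean of $M$ nonnegative numbers is at least $1/M$ times their maximum, and we pay for this factor with weights that grow geometrically in $m$.

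**Proposition 1.** Let $\delta$ be sufficiently small and put $\varepsilon=(C_0+2L_1+3)\delta$. There are nonnegative Lipschitz functions $\rho_1,\dots,\rho_M$ on $\mathbb R^{n+1}$, supported in $B\times[-1,T+1]$, with the following properties.

1. For a.e. $(x,t)$ with $t<T+\delta/2$, we have $\mathcal L_i\rho\ge\delta|\nabla_x\rho_i|$ for all $d\in\mathcal D$.
2. If $\rho_i(x,t)>0$, then $g(x,t)\le-\delta$. If also $t\ge T-\delta$, then $l(x)\le-\delta$.
3. We have $\bar\rho\ge1$ within distance $\delta/2$ of $\mathcal R^\varepsilon\times\{0\}$.
4. The functions and their first derivatives are bounded by $\Gamma=\exp(CN\log(M/\delta))$.

*Proof.* Put
$$\tau=\frac{\delta}{2L_1N},\qquad c_m=-(2L_1+2)\delta+2L_1\tau m,\qquad\varphi_{m,i}=(c_m-W_{m,i})_+ .$$
Then $c_m\le-(2L_1+1)\delta$. Since $N\Delta\ge T-2\delta$, we also have $\tau\le\min\{\Delta,\delta/2\}$ for small $\delta$.

Let $\chi_m(t)$ be the continuous function that equals $1$ on $[t_m-\tau,t_{m+1}-\tau]$, vanishes outside $[t_m-2\tau,t_{m+1}]$, and is affine on the two remaining intervals. Define
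$$\rho_i(x,t)=\frac{2e^t}{\delta}\sum_{m=0}^{N-1}\Big(\frac M\tau\Big)^m\chi_m(t)\,\varphi_{m,i}(x,t),\tag{8}$$
where a summand is zero wherever $\chi_m$ vanishes. Property 4 follows from (5) and Lemma 2.

*Property 2 and the support.* If $\rho_i(x,t)>0$, then
$$g(x,t)\le W_{m,i}(x,t)<-(2L_1+1)\delta$$
for some $m$ with $\chi_m(t)>0$. For small $\delta$ we have $g>0$ on $\partial B\times[-2\delta,T+\delta]$, so $x\in B$. If $t\ge T-\delta$, then $m=N-1$, and
$$l(x)\le W_{N-1,i}(x,t_N)\le W_{N-1,i}(x,t)+2L_1\delta\le-\delta .$$

*Property 3.* At the points in question $\chi_0=1$, and Lemma 3 gives $\varphi_{0,i}\ge\delta$. Hence $\rho_i\ge2e^t\ge1$.

*Property 1.* Almost every point is a point of differentiability of all the functions involved. At such a point, Lemma 2 applied to constant inputs $d,e$ gives
$$\partial_t\varphi_{m,i}+\nabla_x\varphi_{m,i}\cdot(f(x,u_i,d)+e)\ge0 .$$
Consequently,
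$$\partial_t\rho_i+\nabla_x\rho_i\cdot(f(x,u_i,d)+e)-\rho_i\ \ge\ \frac{2e^t}{\delta}\sum_m\Big(\frac M\tau\Big)^m\chi_m'\,\varphi_{m,i}.\tag{9}$$
At most one $\chi_m'$ is negative. If one is, then $\chi_m'=-1/\tau$ and $t\in(t_{m+1}-\tau,t_{m+1})$. Since $t<T+\delta/2$, we have $m\le N-2$ and $\chi_{m+1}(t)=1$. By Lemma 2,
$$\min_jW_{m+1,j}(x,t)\le W_{m+1}(x)+L_1\tau\le W_{m,i}(x,t)+2L_1\tau .$$
Since $c_{m+1}=c_m+2L_1\tau$, it follows that $\max_j\varphi_{m+1,j}\ge\varphi_{m,i}$. Therefore
$$\bar\rho\ \ge\ \frac{2e^t}{\delta}\,\frac1M\Big(\frac M\tau\Big)^{m+1}\varphi_{m,i}=\frac{2e^t}{\delta}\Big(\frac M\tau\Big)^m\frac{\varphi_{m,i}}{\tau}.$$
So the right side of (9) is always at least $-\bar\rho$. Thus $\mathcal L_i\rho+\nabla_x\rho_i\cdot e\ge0$, and minimizing over $|e|\le\delta$ finishes the proof. $\square$

## IV. Computing Inner Approximations

In this section we encode (3) as a semi-definite program, bound the degree it needs, and deduce convergence in measure. We then treat the infinite time horizon.

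### A. Semi-definite Programming Implementation

The unknowns are polynomials $\psi_1(x,t),\dots,\psi_M(x,t)$ and $w(x)$ of degree at most $k$:
$$\boxed{\begin{aligned}
d_k^*=\inf\ &\int_Bw(x)\,dx\\
\text{s.t. }&-\mathcal L_i\psi\in Q_k(q_B,q_T,h)&&\text{for all }i,\\
&\psi_i\in Q_k(q_B,q_T,g_a)&&\text{for all }i,a,\\
&\psi_i(\cdot,T)\in Q_k(q_B,l_b)&&\text{for all }i,b,\\
&w\in Q_k(q_B),\qquad w-1-\bar\psi(\cdot,0)\in Q_k(q_B).
\end{aligned}}\tag{10}$$
The objective and the constraints are affine in the coefficients of the unknowns and in the Gram matrices of the multipliers. Hence (10) is a semi-definite program. The point $\psi=0$, $w=1$ is always feasible.

**Corollary 1.** Every feasible point of (10) satisfies
$$\{x\in B\mid w(x)<1\}\subseteq\mathcal R_\psi\subseteq\mathcal R_0,\qquad\mu(B\setminus\mathcal R_\psi)\le\int_Bw .$$
From each state in $\mathcal R_\psi$, the minimum rule with a sufficiently small period wins.

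*Proof.* The first three constraints imply (3), so Theorem 1 applies. On $B$ we have $w\ge0$ and $w\ge1+\bar\psi(\cdot,0)\ge1+\Psi(\cdot,0)$. These give the remaining claims. $\square$

### B. Convergence Analysis

The functions in Proposition 1 can be exponentially large in $N$. Approximating them by polynomials and then applying a general degree bound would therefore give an exponential degree. We instead construct the sum-of-squares certificates directly, using two known results.

The first is the Markov-Lukács theorem. A univariate polynomial of degree $j$ that is nonnegative on $[0,b]$ can be written as
$$\sigma_0+s\sigma_1+(b-s)\sigma_2+s(b-s)\sigma_3,$$
with sums of squares $\sigma_\nu$ and with all terms of degree at most $j$.

The second is an effective form of Putinar's Positivstellensatz. We apply it only to polynomials of fixed degree in $d$.

**Theorem 2** (Zhao and Gan [23, Theorem 1.1]; see also [24]). Fix $h$ as in Assumption 1, a degree bound and a coefficient bound. There is $C$ such that, for $0<\theta\le1$, every polynomial within these bounds that is at least $\theta$ on $\mathcal D$ belongs to $Q_k(h)$ whenever $k\ge C\theta^{-1/2}\log^2(2/\theta)$.

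Theorem 2 is needed only for the rates. For convergence alone, Putinar's theorem [25] and compactness give a finite degree for each $\theta$, which suffices.

Write $z=(x,t)$ for the variables and $y=(\xi,s)$ for a parameter. Let $\Omega\subset\mathbb R^{n+1}$ be the closed ball of radius $S=\sqrt{R+T^2}+1$ about the origin. It contains the supports of the $\rho_i$ and the unit neighborhood of $B\times[0,T]$.

When treating one of the first three constraints of (10), we write $F\succeq F'$ if $F-F'$ belongs to the corresponding module, and we track degrees separately. For the third constraint, $z$ stands for $(x,T)$.

**Lemma 4.** For $y\in\Omega$, the following relations have certificates of degree at most $C$.

1. $T-t\succeq0$ and $4S^2\succeq|z-y|^2$.
2. If $F$ ranges over polynomials of bounded degree and coefficients, then $\pm F\preceq C$ and, for every $\theta>0$,
$$\pm\big(F(z,d)-F(y,d)\big)\preceq\theta+C\theta^{-1}|z-y|^2 .$$

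Here $F$ may depend on $d$ only in the case of the first constraint.

*Proof.* The first claim follows from the identities
$$T(T-t)=q_T+(T-t)^2,\qquad T^2-t^2=2q_T+(T-t)^2,$$
$$4S^2-|z-y|^2=2(S^2-|z|^2)+2(S^2-|y|^2)+|z+y|^2 .$$
Each variable $v$ satisfies $v^2\preceq C$. Multiplying by squares and using induction, we get $p^2\preceq C$ for each monomial $p$ of bounded degree. Since $\pm2p\preceq1+p^2$, it follows that $\pm F\preceq C$.

Finally, write $F(z,d)-F(y,d)=\sum_j(z_j-y_j)F_j$, where the $F_j$ have bounded degree and coefficients. Then $\sum_jF_j^2\preceq C'$ for a constant $C'$, and completing squares gives
$$\pm\sum_j(z_j-y_j)F_j\preceq\frac{\theta}{C'}\sum_jF_j^2+\frac{C'}{4\theta}|z-y|^2 .\qquad\square$$

The next lemma turns a certificate of positivity near $y$ into a global certificate with an exponentially small error.

**Lemma 5.** Let $0<r\le1$ and let $\kappa$ be a positive integer. There are a rotation-invariant polynomial $K$ on $\mathbb R^{n+1}$, which is a square and has degree $4\kappa$, and a number $0<\eta\le Cr^{-n-1}e^{-c\kappa r}$, such that:

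1. $\int_{|z|\le r}K=1$, and $K(z)\le\eta$ for $r\le|z|\le2S$.
2. If $y\in\Omega$, $A\ge0$ and $F\succeq A(r^2-|z-y|^2)$ with degree $j$, then $K(z-y)F\succeq-4S^2\eta A$ with degree at most $4\kappa+j+C$.

*Proof.* Let $\mathsf T_\kappa$ be the Chebyshev polynomial of degree $\kappa$, and put
$$P(s)=\mathsf T_\kappa\Big(1+\frac{r^2-s}{2S^2}\Big)^2,\qquad\eta^{-1}=\int_{|z|\le r}P(|z|^2)\,dz,\qquad K(z)=\eta P(|z|^2).$$
On $[r^2,4S^2]$ we have $P\le1$. The inequality $\mathsf T_\kappa(1+a)\ge\frac12(1+\sqrt{2a})^\kappa$ for $a\ge0$ gives $P\ge\frac14e^{c\kappa r}$ on $[0,r^2/2]$. This proves the bound on $\eta$ and the first claim.

The polynomial $P(s)(r^2-s)+4S^2$ is nonnegative on $[0,4S^2]$. Substitute the sum of squares $s=|z-y|^2$ into its Markov-Lukács representation. By Lemma 4,
$$K(z-y)(r^2-|z-y|^2)\succeq-4S^2\eta .$$
Multiplying the hypothesis on $F$ by the square $K(z-y)$ now gives the second claim. $\square$

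**Theorem 3.** There are constants $C,c,\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and suppose that either

- $\mathcal U'$ is a $c\varepsilon$-net of $\mathcal U$ and $k\ge C\varepsilon^{-3}\log(M/\varepsilon)$, or
- the affine case holds and $k\ge C\varepsilon^{-2}\log(1/\varepsilon)$.

Then (10) has a feasible point such that
$$\mathcal R^\varepsilon\subseteq\mathcal R_\psi\subseteq\mathcal R_0,\qquad\int_Bw\le\mu(B\setminus\mathcal R^\varepsilon)+\varepsilon .$$

*Proof.* Take $\delta$ and $\rho$ from Proposition 1 for this $\varepsilon$. Let $r=c_1\delta$, where the constant $c_1\le1/4$ is small enough for Steps 1 and 2 below. Take $K$ from Lemma 5, with $\kappa$ to be chosen in Step 3. Put
$$\zeta=\frac{\varepsilon}{2(1+T)(1+\mu(B))},$$
and define the polynomials
$$\begin{aligned}
\psi_i(z)&=\zeta(1+T-t)-\int_\Omega K(z-y)\rho_i(y)\,dy,\\
w(x)&=\zeta(1+T)+\int_\Omega K((x,0)-y)\,(1-\bar\rho(y))_+\,dy .
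\end{aligned}$$
Since $\rho_i$ is Lipschitz and supported in $\Omega$, derivatives can be moved from $K$ to $\rho_i$. This gives
$$-\mathcal L_i\psi=\zeta+\int_\Omega K(z-y)F_y\,dy,\qquad F_y=\alpha+p\cdot f(x,u_i,d),$$
where $\alpha=(\partial_t\rho_i+\bar\rho-\rho_i)(y)$ and $p=\nabla_x\rho_i(y)$.

For the second and third constraints we put $F_y=-\rho_i(y)$ instead. Since $T-t\succeq0$, each of the first three constraints then follows from
$$\int_\Omega K(z-y)F_y\,dy\succeq-\zeta\tag{11}$$
in the corresponding module. We first show that, for a.e. $y=(\xi,s)\in\Omega$,
$$F_y\succeq A_y(r^2-|z-y|^2),\qquad0\le A_y\le C\Gamma\delta^{-2},\tag{12}$$
with a certificate of degree at most $C/\delta$.

Call $y$ *distant* if $|z-y|^2\succeq2r^2$ with degree at most $C$. For such a point, $-1\succeq r^{-2}(r^2-|z-y|^2)$. Lemma 4 gives $F_y\succeq-C\Gamma$, so (12) holds at distant points.

*Step 1: the first constraint.* If $s\ge T+\delta/2$, then
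$$|z-y|^2\succeq(s-t)^2=(s-T)^2+2(s-T)(T-t)+(T-t)^2\succeq\delta^2/4,$$
so $y$ is distant.

Now let $s<T+\delta/2$. If $p=0$, then $F_y=\alpha\ge0$ by Proposition 1, and we take $A_y=0$. If $p\ne0$, then $\xi\in B$. Put $b(d)=p\cdot f(\xi,u_i,d)/|p|$. This polynomial has bounded degree and coefficients, and Proposition 1 gives
$$\alpha/|p|+\min_{\mathcal D}b\ge\delta .$$
Apply Theorem 2 to $b-\min_{\mathcal D}b+\delta/2$. We obtain $\alpha/|p|+b\succeq\delta/2$ with degree at most $C/\delta$. Lemma 4 with $\theta=\delta/4$ then yields
$$F_y\succeq|p|\Big(\frac\delta4-\frac C\delta|z-y|^2\Big).$$
For small $c_1$, this implies (12) with $A_y=C|p|/\delta$.

*Step 2: the second and third constraints.* We may assume $\rho_i(y)>0$. Then $g_a(y)\le-\delta$. In the module containing $g_a$, Lemma 4 gives
$$\delta\preceq g_a(z)-g_a(y)\preceq\frac\delta2+\frac C\delta|z-y|^2 .$$
So $y$ is distant if $c_1$ is small.

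In the third constraint, $z=(x,T)$. If $s<T-\delta$, then $|z-y|^2\succeq\delta^2$. Otherwise $l_b(\xi)\le-\delta$, and the preceding argument applies to $l_b$. In both cases $y$ is distant. This proves (12).

*Step 3: integration and degree.* By (12) and Lemma 5, for a.e. $y$,
$$K(z-y)F_y+C\Gamma\delta^{-2}\eta\succeq0$$
with degree at most $4\kappa+C/\delta$. The mean of an integrable function with values in a finite-dimensional convex set belongs to that set, whether or not the set is closed. We may therefore integrate over $\Omega$ within the same truncated module. Choose
$$\kappa=\big\lceil C\delta^{-1}N\log(M/\delta)\big\rceil$$
with $C$ large. The bounds on $\Gamma$ and $\eta$ then give both (11) and $\eta\mu(\Omega)\le\zeta$. By (5), the degree is within the bounds in the statement.

*Step 4: the polynomial $w$.* It is a sum of squares, because $K$ is a square. Moreover,
$$w-1-\bar\psi(\cdot,0)=\Big[\int_\Omega K((x,0)-y)\,dy-1\Big]+\int_\Omega K((x,0)-y)(\bar\rho(y)-1)_+\,dy .$$
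The last integral is a sum of squares. The bracket is rotation-invariant in $x$, so it is a polynomial in $|x|^2$. It is nonnegative on $B$ by Lemma 5. The Markov-Lukács theorem on $[0,R]$ places it in $Q_{4\kappa}(q_B)$. Hence $(\psi,w)$ is feasible.

Put $\varepsilon'=\zeta(2+T)$, so that $\varepsilon'\le\varepsilon/(1+\mu(B))$. Lemma 5 gives $w\le1+\varepsilon'$ on $B$. If $x\in\mathcal R^\varepsilon$, then $(1-\bar\rho)_+$ vanishes within distance $r$ of $(x,0)$, so $w(x)\le\varepsilon'<1$. Integration gives the bound on $\int_Bw$, and Corollary 1 gives the inclusions. $\square$

In particular, *a state belongs to $\mathcal R_0$ if and only if it belongs to $\mathcal R_\psi$ for some finite $\mathcal U'$ and some polynomial solution $\psi$ of the linear system (3).* The next theorem shows that minimizing the objective of (10) produces convergent inner-approximations.

**Theorem 4.** Let $\varepsilon,\mathcal U',k$ be as in Theorem 3. Every feasible point of (10) with objective value at most $d_k^*+\varepsilon$ satisfies $\mathcal R_\psi\subseteq\mathcal R_0$ and
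$$\mu(\mathcal R_0\setminus\mathcal R_\psi)\le\mu\big(\{x\in B\mid-\varepsilon<V(x,0)<0\}\big)+2\varepsilon .$$
As $\varepsilon\to0$, the right side tends to zero and $d_k^*\to\mu(B\setminus\mathcal R_0)$.

*Proof.* By Corollary 1 and Theorem 3,
$$\mu(B\setminus\mathcal R_0)\le d_k^*\le\mu(B\setminus\mathcal R^\varepsilon)+\varepsilon,\qquad\mu(B\setminus\mathcal R_\psi)\le d_k^*+\varepsilon .$$
Subtracting $\mu(B\setminus\mathcal R_0)$ gives the estimate. The sets $\mathcal R_0\setminus\mathcal R^\varepsilon$ have finite measure and decrease to the empty set. $\square$

The net can be chosen with $M$ polynomial in $1/\varepsilon$. For a fixed problem, the size of (10) is therefore polynomial in $1/\varepsilon$. The margin certified at degree $k$ is $O((\log k/k)^{1/3})$ in general and $O((\log k/k)^{1/2})$ in the affine case. These exponents do not depend on the dimension.

### C. The Infinite Time Horizon

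Suppose that $g$ does not depend on $t$. The maximal robust controlled invariant set consists of the states from which a controller can keep $g\le0$ forever, against every uncertainty.

Fix $0<\theta\le1$, and consider the enlarged system
$$\dot x=f(x,u,d)+e,\qquad|e|\le\theta,\tag{13}$$
whose uncertainty is $(d,e)$. Its infinite-horizon value is
$$V^\theta_\infty(x)=\sup_\beta\inf_u\ \sup_{t\ge0}g(x(t)).$$
Partition $B$ into $T_\theta=O(\theta^{-n})$ cells of diameter at most $\theta/(2L)$. Form the program (10) for system (13), with horizon $T=T_\theta$ and with the polynomials $g_a+\theta$ defining both the state constraint and the target. The following guarantee is of the type called robust completeness in [26].

**Theorem 5.** For every feasible point of this program and every $x_0\in\mathcal R_\psi$, there is a controller using sampled states that keeps system (1) in $\{g\le-\theta/2\}$ for all $t\ge0$ and all uncertainties.

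Conversely, if $\mathcal U'$ is fine enough and $k$ is large enough, some feasible point satisfies
$$\{x\in B\mid V^\theta_\infty(x)\le-2\theta\}\subseteq\mathcal R_\psi .$$

*Proof.* The value of the finite-horizon game is at most $V^\theta_\infty+\theta$. The converse thus follows from Theorem 3 with $\varepsilon\le\theta$.

For the first claim, let $\Psi_0=\Psi(x_0,0)$. Choose the period $\Delta$ so that $1/\Delta$ is an integer and $C_\psi\Delta\le|\Psi_0|/(2T)$. Put
$$E_m=\Big\{x\in B\ \Big|\ \Psi(x,m)\le\Big(1-\frac m{2T}\Big)\Psi_0\Big\},\qquad m=0,\dots,T .$$
By (4), the minimum rule takes system (13) from $E_m$ at time $m$ to $E_{m+1}$ at time $m+1$, with $g<-\theta$ throughout.

The number of cells that meet $E_0\cup\dots\cup E_j$ is nondecreasing in $j$ and lies between $1$ and $T$. It is therefore the same for $j$ and $j+1$, for some $j<T$. Each $x^*\in E_{j+1}$ is then within distance $\theta/(2L)$ of a point $x'\in E_m$ for some $m\le j$.

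Run the minimum rule on system (1) until its clock reads $j+1$, and let $x^*\in E_{j+1}$ be the state reached. Choose $x'$ and $m$ as above, and reset the clock to $m$. With $s$ denoting the time since the reset, feed the rule the virtual state
$$\tilde x(s)=x(s)+(1-s)_+(x'-x^*).$$
This state starts at $x'$ and solves (13), because its perturbation has norm at most $(L+1)|x'-x^*|\le\theta$. Hence $g(\tilde x)<-\theta$, and so $g(x)\le-\theta/2$.

When the clock next reads $j+1$, at least one unit of time has passed, so $x=\tilde x\in E_{j+1}$. The procedure can be repeated forever. $\square$

## V. Examples and Discussions

### A. Examples

We show that both bounds in Theorem 3 are sharp. In both examples the state is $x=(y,x_n)$ with $y\in\mathbb R^{n-1}$, and
$$\dot x_n=0,\qquad T=5,\qquad R=121,\qquad g=|x|^2-100,\qquad l=\|y\|_\infty-x_n .$$
The function $l$ is a maximum of linear polynomials.

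**Example 1** (affine case, $n=2$). Let $\dot y=(u+d)/2$, with $\mathcal U=\mathcal D=[-1,1]$ and $\mathcal U'=\{1,-1\}$.

**Example 2** (general case, $n=3$). Let $\dot y=d\,u$, where $\mathcal U$ is the unit circle and $\mathcal D=[-1,1]$. The controller chooses a line and the uncertainty moves the state along it, as in the game of [27].

Let $x_\varepsilon=(0,\varepsilon)$ with $\varepsilon$ small. Trajectories from this state satisfy $|y|\le5$, so the state constraint is inactive. In Example 1, a sampled feedback with period $\Delta$ that opposes the sign of $y$ keeps $|y|\le\Delta$. In Example 2, a sampled feedback with $u\perp y$ keeps $|y|^2\le T\Delta$. Hence $V(x_\varepsilon,0)=-\varepsilon$ in both examples, and $x_\varepsilon\in\mathcal R^\varepsilon$.

**Theorem 6.** Let $\varepsilon$ be sufficiently small. In Example 2, let $\mathcal U'$ be any set with $M\le e^{1/\varepsilon}$ points. Suppose that polynomials of degree at most $k$ satisfy (3) and that $x_\varepsilon\in\mathcal R_\psi$. Then
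$$k\ge c\,\varepsilon^{-2}\log(1/\varepsilon)\ \text{ in Example 1},\qquad k\ge c\,\varepsilon^{-3}\log(1/\varepsilon)\ \text{ in Example 2}.$$

*Proof.* Let the random index $I(t)$ start at a minimizer of $\psi_i(x_\varepsilon,0)$. Resample it uniformly from $\{1,\dots,M\}$ at the rings of a Poisson clock of rate one, and apply the control $u_{I(t)}$. Put $p_i(y)=-\psi_i((y,\varepsilon),T)$. For every adapted uncertainty, Dynkin's formula and $\mathcal L_i\psi\le0$ give
$$\mathbb E\,p_{I(T)}(y(T))\ge-\Psi(x_\varepsilon,0)>0 .\tag{14}$$
By (3), $p_i(y)\le0$ when $\|y\|_\infty\ge\varepsilon$ and $|y|\le5$. Therefore
$$H=\max_i\max_{\|y\|_\infty\le\varepsilon}p_i(y)>0 .$$
Let this maximum be attained at $(i^*,y^*)$. We show that $p_{i^*}$ is very small along most of a line segment through $y^*$.

*The segment.* In Example 2, some $u_j$ satisfies $|u_j\cdot u_1|\le\sqrt3/2$. Otherwise $d=\operatorname{sign}(u\cdot u_1)$ would defeat every control with values in $\mathcal U'$, contrary to Theorem 1. We can thus write
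$$y^*=\alpha^*u_1+bu_j,\qquad|\alpha^*|,|b|\le3\varepsilon .$$
In Example 1 the same holds with $b=0$ and $j=1$.

Fix $\alpha$ with $5\varepsilon\le|\alpha|\le1$, and let $y_\alpha=\alpha u_1+bu_j$. Consider the broken line from $0$ through $\alpha u_1$ to $y_\alpha$. After leaving $\{|y|<2\varepsilon\}$, it never re-enters that set.

*The uncertainty.* In both examples the uncertainty can hold $y$ fixed. It does so on $[0,1]$. It then moves $y$ at unit speed until $|y|=2\varepsilon$, as follows. In Example 1 it uses $d=u$. In Example 2 it chooses $d=\pm1$ with $d\,u\cdot y\ge0$ at time $1$ and at each ring, and holds this value until the next ring.

At least one value of $I(1)$ allows the initial velocity $\operatorname{sign}(\alpha)u_1$. Call such a value favorable, and use that velocity when it occurs. If $I(1)$ is favorable and $|y|$ reaches $2\varepsilon$ before the next ring, the uncertainty continues along the broken line. It moves at unit speed whenever the current control permits, waits otherwise, and stops at $y_\alpha$. In all other cases it holds $y$ fixed once $|y|=2\varepsilon$.

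*Two probabilities.* Suppose that $I(1)$ is favorable, $I(3)=j$, $I(5)=i^*$, and there is no ring in $[1,2]\cup[3,4]$. Then $(I(T),y(T))=(i^*,y_\alpha)$. This event has probability at least
$$e^{-2}\Big(\frac{1-e^{-1}}M\Big)^3\ge\frac1{30M^3}.$$

Next suppose that $|y|$ never reaches $2\varepsilon$. The rings cut $[1,5]$ into intervals whose lengths $\tau_\nu$ sum to $4$. In Example 1 each $\tau_\nu$ is at most $4\varepsilon$. In Example 2 we have $\sum_\nu\tau_\nu^2\le|y(T)|^2\le4\varepsilon^2$. In either case there are at least $J=\lceil\varepsilon^{1-n}\rceil-1$ rings in $[1,5]$. This has probability at most
$$\pi_\varepsilon=4^J/J!\le\exp\big(-c\,\varepsilon^{1-n}\log(1/\varepsilon)\big).$$

On this last event, $p_{I(T)}(y(T))\le H$. Outside it, $|y(T)|\ge2\varepsilon$ and so $p_{I(T)}(y(T))\le0$. Since also $p_{i^*}(y_\alpha)\le0$, inequality (14) gives
$$|p_{i^*}(y_\alpha)|\le30M^3\pi_\varepsilon H\qquad\text{for }5\varepsilon\le|\alpha|\le1 .$$

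*The degree.* The function $p_{i^*}(y_\alpha)^2+p_{i^*}(y_{-\alpha})^2$ is a polynomial of degree at most $k$ in $\alpha^2$. At $\alpha=\alpha^*$ it is at least $H^2$.

Put $\gamma=5\varepsilon$. By the extremal property of Chebyshev polynomials, a polynomial of degree at most $k$ that is bounded by $1$ on $[\gamma^2,1]$ is bounded on $[0,\gamma^2]$ by
$$\mathsf T_k\Big(\frac{1+\gamma^2}{1-\gamma^2}\Big)\le\Big(\frac{1+\gamma}{1-\gamma}\Big)^k\le e^{Ck\varepsilon}.$$
Hence $1\le2(30M^3\pi_\varepsilon)^2e^{Ck\varepsilon}$. Taking logarithms and using $\log M\le1/\varepsilon$ gives $k\ge c\,\varepsilon^{-n}\log(1/\varepsilon)$. $\square$

### B. Discussions

Theorem 6 uses only the pointwise inequalities (3), so stronger positivity certificates would not improve the worst-case degree. It does not rule out other convex formulations with better rates.

Our results concern exact feasible points, and we report no numerical experiments. The size of (10) grows rapidly with the dimension, and the constants in Theorem 3 can grow exponentially with $LT$. The polynomials we construct may take values of order $\Gamma$. Small margins may therefore require extended-precision arithmetic and very short sampling periods.

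## VI. Conclusion

We showed that the backward reachable set of a polynomial differential game is characterized exactly by linear differential inequalities. A single semi-definite program then gives an inner-approximation together with a winning feedback, and its near-optimal solutions converge in measure. The worst-case degree needed for margin $\varepsilon$ has order $\varepsilon^{-3}\log(1/\varepsilon)$ in general and $\varepsilon^{-2}\log(1/\varepsilon)$ in the affine case. The same program certifies safety over the infinite time horizon, up to an arbitrarily small robustness margin. Finding a well-conditioned implementation remains open.

## Appendix

**The proof of Lemma 2.** The two inequalities follow directly from (7). Concatenation of inputs gives, for $t\le t'\le t_{m+1}$,
$$W_{m,i}(x,t)=\sup_{d,e}\max\Big\{W_{m,i}(x(t'),t'),\ \max_{s\in[t,t']}g(x(s),s)\Big\}.\tag{15}$$
This implies monotonicity along solutions of (6).

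Two solutions of (6) with the same inputs separate by a factor of at most $e^{Ls}$ in time $s$. Suprema and minima preserve Lipschitz constants. By backward induction on $m$, the function $W_{m,i}(\cdot,t)$ is therefore $Le^{L(t_N-t)}$-Lipschitz.

In (15) we have $|x(s)-x|\le(L+1)(t'-t)$. The first term in the maximum thus differs from $W_{m,i}(x,t')$ by at most $C(t'-t)$. The second term is at most
$$g(x,t')+C(t'-t)\le W_{m,i}(x,t')+C(t'-t).$$
This proves the Lipschitz bound in time. $\square$

**The proof of Lemma 3.** Start (6) from $(x,t)$ in mode $i$. Consider any rule that chooses the next mode at each time $t_1,\dots,t_{N-1}$ from the past states and inputs. The opponent can choose a near-maximizer in (7) at every stage. Hence $W_{0,i}(x,t)$ is at most the supremum, under this rule, of
$$\max\Big\{l(x(t_N)),\ \max_{s\in[t,t_N]}g(x(s),s)\Big\}.\tag{16}$$
It suffices to find one rule for which (16) is always at most $V(x_0,0)+C\delta$.

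The rule maintains a guide trajectory $\xi(\cdot)$ of (1) with $\xi(0)=x_0$. The guide is built by applying Lemma 1, with $\gamma=\delta/N$, on each of the intervals $[0,t_1],[t_1,t_2],\dots,[t_{N-1},T]$. Whichever strategies are used, we obtain
$$V(\xi(s),s)\le V(x_0,0)+\delta$$
at every endpoint $s$. On the first and last intervals we use arbitrary strategies, and the last mode is also arbitrary.

We have $|x(t_1)-\xi(t_1)|\le C\delta$. We will choose the remaining modes and strategies so that
$$|x(t_m)-\xi(t_m)|\le C\delta,\qquad1\le m\le N-1 .\tag{17}$$
All steps have length at most $2\delta$, velocities are bounded, $V\ge g$, and $V(\cdot,T)\ge l$. So (17) gives the required bound on (16).

*General case.* At time $t_m$, put $x_m=x(t_m)$ and $p_m=x_m-\xi(t_m)$. Choose $u_{i_m}\in\mathcal U'$ within distance $\delta$ of a minimizer over $\mathcal U$ of
$$u\mapsto\max_{d\in\mathcal D}p_m\cdot f(x_m,u,d).$$
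Let $d^*:\mathcal U\to\mathcal D$ be a Borel selection of maximizers in this expression. Advance the guide by Lemma 1 with the strategy $\beta[v](s)=d^*(v(s))$. For all $d\in\mathcal D$ and $v\in\mathcal U$,
$$p_m\cdot\big(f(x_m,u_{i_m},d)-f(x_m,v,d^*(v))\big)\le L\delta|p_m| .$$
During the step, both trajectories stay within $|p_m|+C\Delta$ of $x_m$. Integrating their equations gives
$$p_m\cdot(p_{m+1}-p_m)\le C\Delta|p_m|\,(|p_m|+\delta+\Delta),\qquad|p_{m+1}-p_m|\le C\Delta .$$
Since $\Delta\le\delta^2$,
$$|p_{m+1}|^2\le(1+C\Delta)|p_m|^2+C\Delta\delta^2 .$$
The discrete Gronwall inequality gives (17).

*Affine case.* Here the guide on $[t_m,t_{m+1}]$ is computed at time $t_{m+1}$, once the uncertainty $d(\cdot)$ on that interval is known. Apply Lemma 1 to the constant strategy $\beta[v]=d(\cdot)$. The mean of the resulting control $v$ over the step lies in $\mathcal U$, so it is a convex combination $\sum_j\lambda_{m,j}u_j$.

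Define deficits by
$$a_j(1)=0,\qquad a_j(m+1)=a_j(m)+\lambda_{m,j}-\mathbf 1_{\{j=i_m\}} .$$
At time $t_m$, the rule chooses an index $i_m$ with the largest deficit $a_j(m)$. This uses only past information.

The deficits sum to zero, so the chosen one is nonnegative. By induction all deficits are at least $-1$, and hence at most $M$. For $Z(s)=\int_{t_1}^s(u-v)$ we have $Z(t_m)=-\Delta\sum_ja_j(m)u_j$. Thus $|Z(s)|\le C\delta$ on $[t_1,t_{N-1}]$. On this interval,
$$\dot x-\dot\xi=f(x,u,d)-f(\xi,u,d)+e+G(\xi)\dot Z .$$
The function $s\mapsto G(\xi(s))$ is bounded and Lipschitz. Integration by parts therefore gives $\big|\int_{t_1}^sG(\xi)\dot Z\big|\le C\delta$. Consequently,
$$|x(s)-\xi(s)|\le C\delta+L\int_{t_1}^s|x-\xi|,$$
and Gronwall's inequality gives (17). $\square$
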